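\documentclass[11pt,leqno]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corr}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\gm}{{\mathbb G}_m}
\newcommand{\calo}{{\mathcal O}}
\newcommand{\T}{{\mathcal T}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\h}{{\mathfrak h}}
\newcommand{\ia}{{\mathfrak a}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\cntrct}{\mathbin{\lrcorner}}
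\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\cork}{cork}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ord}{ord}

\title{Symplectic leaves of log canonical\\ Poisson varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\tableofcontents

\section*{Introduction}

A Poisson variety is the disjoint union of its symplectic leaves, and
much depends on whether there are finitely many of them. If there
are, then the leaves are algebraic \cite{BG}, and in the affine case
the space of Poisson traces is finite-dimensional \cite{ES}. The main
finiteness theorem is due to D. Kaledin \cite{K}. It applies to
symplectic varieties in the sense of A. Beauville \cite{B}: normal
varieties with a symplectic form on the smooth part which has no
poles on a resolution. By Y. Namikawa \cite{N}, the last condition
means that the singularities are canonical. Such singularities are
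now well understood; in particular, they are known to be cones
\cite{NO}, \cite{XZ}, \cite{O}.

Much less is known when the form does acquire poles. The first case
is that of log canonical singularities, where the poles are
logarithmic \cite{GKKP}; the cone over a smooth plane cubic is the
basic example. This leads to the following problem.

\medskip

\noindent
{\em Let $X$ be a log canonical Poisson variety whose smooth part is
symplectic. Does $X$ have finitely many symplectic leaves?}

\medskip

This is a Poisson strengthening of the Lipman--Zariski problem, which
asks whether a variety with locally free tangent sheaf is smooth (see
Remark~\ref{lz}). A counterexample to the latter has recently been
announced \cite{OA}, so that some restriction on the singularities is
needed. However, the Lipman--Zariski problem has a positive answer
for log canonical varieties, by S. Druel \cite{D} and
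P. Graf--S. Kov\'acs \cite{GK}, and for complete intersections, by
R. K\"allstr\"om \cite{Kl}. We have not found the Poisson problem
treated in the literature for either class.

\bigskip

We show that the answer is negative, even for varieties which belong
to both classes. The fourfold in $\A^7$ given by
\begin{equation}\label{ci}
\begin{gathered}
q^2 = p^3+1,\\
yu + xv = s^2 - 3p\,x^2y^2, \qquad uv = x^2y^2(3p^2xy - 2qs)
\end{gathered}
\end{equation}
is normal and log canonical, its smooth part is symplectic, and every
point of the curve $x=y=s=u=v=0$ is a symplectic leaf.

We also prove two general theorems which take the place of
finiteness. If $\dim X = 2n$ and $k<n$, then the union of the leaves
of dimension $\leq 2k$ has dimension at most $n+k-1$
(Theorem~\ref{bound}); for canonical singularities, the bound is
$2k$. Moreover, wherever the leaves move in a $c$-dimensional family,
a formal neighborhood of a general point admits a Poisson action of a
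$c$-dimensional torus (Theorem~\ref{torus}). The bound $n+k-1$ is
attained whenever $n-k \leq 3$, so that it is optimal for every $k$
in dimensions up to six. We do not know whether it is optimal when
$n-k \geq 4$.

\bigskip

Both general theorems rely on lifting Hamiltonian vector fields to a
canonical resolution and contracting them with the symplectic form, a
technique taken from \cite{K}. We combine it with a residue argument
modeled on \cite{D} and \cite{GK}. Section~\ref{gen} contains the
definitions. In Section~\ref{main} we state the results and prove the
dimension bound. Section~\ref{tor} deals with torus actions. The
examples are constructed in Section~\ref{exa}, which can be read
directly after Section~\ref{gen}.

\section{Generalities on Poisson varieties.}\label{gen}

All varieties are irreducible and defined over $\C$. Let $X$ be a
Poisson variety. For a local function $f$, we write $H_f = \{f,-\}$.
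For a closed point $x \in X$ with maximal ideal $\m_x$, the bracket
induces a skew form $\Theta_x$ on $T^*_xX = \m_x/\m_x^2$. Its rank is
the dimension of the symplectic leaf through $x$. We put
$$
X_{2k} = \{x \in X \mid \rk\Theta_x \leq 2k\}.
$$
A closed subvariety $Z \subset X$ is {\em Poisson} if its ideal $I_Z$
is preserved by all the fields $H_f$. In this case $\Theta_z$ factors
through $T^*_zZ$ for every $z \in Z$. The irreducible components of
the singular locus and of the loci $X_{2k}$ are Poisson subvarieties,
see \cite{P}.

\begin{defn}
The {\em corank} $\cork Z$ of a Poisson subvariety $Z \subset X$ is
the dimension of the kernel of $\Theta_z$ on $T^*_zZ$ at a general
point $z \in Z$.
\end{defn}

Thus $\cork Z$ is the number of parameters on which a general leaf in
$Z$ depends, and $X$ has finitely many leaves exactly when all its
Poisson subvarieties have corank $0$.

\begin{defn}
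A Poisson variety $X$ is {\em lc symplectic} if it is normal, has log
canonical singularities, and $\Theta_x$ is non-degenerate at every
smooth point $x \in X$.
\end{defn}

The smooth part of such a variety carries a symplectic form $\Omega$,
which we normalize by $H_f \cntrct \Omega = df$. If $\dim X = 2n$,
then $\Omega^n$ generates the canonical sheaf, and log canonicity
means that $\Omega^n$ has at most a simple pole along every divisor
over $X$. We will recognize our examples by means of two simple
observations.

\begin{lemma}\label{crit}
Let $X$ be a normal variety of dimension $2n$, and let $\Omega$ be a
closed rational $2$-form on $X$. Assume that
\begin{enumerate}
\item $\Omega$ is regular and non-degenerate at the generic point of
every prime divisor in $X$, and
\item on some smooth projective variety birational to $X$, the polar
divisor of $\Omega^n$ is reduced and has simple normal crossings.
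\end{enumerate}
Then $\Omega$ makes $X$ into an lc symplectic variety.
\end{lemma}

\begin{proof}
On the smooth part of $X$, the poles of $\Omega$ and the zeros of
$\Omega^n$ are divisors, so there are none. Hence the smooth part is
symplectic, and its bracket extends to $X$ by normality. Logarithmic
forms pull back to logarithmic forms, so that the second assumption
shows that $\Omega^n$ has at most a simple pole along any divisor
over $X$.
\end{proof}

\begin{lemma}\label{graded}
Let $R = \bigoplus_a R_a$ be a finitely generated Poisson algebra
graded by the lattice points of a convex cone which contains no
line. Assume that $\{R_a,R_{a'}\} \subset R_{a+a'}$ and
$\{R_0,R_0\}=0$. Then every point of the closed subscheme
$\Spec R_0 \subset \Spec R$ is a symplectic leaf.
\end{lemma}

\begin{proof}
In such a cone, $a+a'=0$ implies $a=a'=0$. Therefore
$\bigoplus_{a \neq 0}R_a$ is an ideal, and it contains all the
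brackets.
\end{proof}

\begin{remark}\label{lz}
Let $M$ be a normal variety with locally free tangent sheaf, and let
$X$ be the total space of the dual bundle. Then $X$ is normal, its
smooth part is symplectic, and it is log canonical if $M$ is. Suppose
that $M$ is singular at some point. After splitting off a smooth
analytic factor, we may assume that all vector fields vanish at this
point. The fiber of $X$ over it is then a Poisson subvariety, namely
the dual of a non-zero Lie algebra. Either its corank is positive, or
it contains an odd-dimensional Poisson hypersurface on which the
Pfaffian vanishes. In both cases there are infinitely many leaves.
Thus finiteness of leaves for $X$ implies that $M$ is smooth.
\end{remark}

\section{Log canonical symplectic varieties.}\label{main}

\subsection{Statements.}

\begin{theorem}\label{examples}
For $c=1$ and $c=2$, there exists an affine lc symplectic variety of
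dimension $2c+2$ which contains a $c$-dimensional subvariety
consisting of zero-dimensional symplectic leaves. For $c=1$, one can
take the complete intersection \eqref{ci}.
\end{theorem}

In particular, for these varieties the space
$\calo(X)/\{\calo(X),\calo(X)\}$ is infinite-dimensional.

\begin{theorem}\label{bound}
Let $X$ be an lc symplectic variety of dimension $2n$. Then every
Poisson subvariety $Z \neq X$ satisfies
$$
\cork Z \leq \codim Z - 2.
$$
Consequently, $\dim X_{2k} \leq n+k-1$ for $0 \leq k<n$.
\end{theorem}

\begin{theorem}\label{torus}
Let $X$ be an lc symplectic variety, let $Z \subset X$ be a Poisson
subvariety of corank $c$, and let $z \in Z$ be a general point. Then
a torus of dimension $c$ acts faithfully on $\wh{\calo}_{X,z}$ by
Poisson automorphisms which preserve the ideal of $Z$ and act
trivially on $\wh{\calo}_{Z,z}$.
\end{theorem}

\begin{corr}\label{sharp}
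For $0 \leq k<n$, let $d(n,k)$ be the largest value of $\dim X_{2k}$
over all lc symplectic varieties $X$ of dimension $2n$. Then
$$
2k + \left\lfloor \frac{2(n-k)}{3} \right\rfloor \leq d(n,k) \leq
n+k-1.
$$
In particular, $d(n,k)=n+k-1$ whenever $n-k \leq 3$.
\end{corr}

\subsection{Geometry of an exceptional fiber.}\label{fiber}

Let $X$ be an affine lc symplectic variety, and let $Z \neq X$ be a
Poisson subvariety of codimension $m$. Hamiltonian vector fields span
the tangent space at every smooth point, so $Z$ lies in the singular
locus $X^{sing}$.

Take the canonical resolution of $X$, and then the canonical
principalization of the product of the ideals of $Z$ and $X^{sing}$
(\cite{BM}, \cite[Chapter 3]{Ko}). We obtain a projective resolution
$\pi:Y \to X$, an isomorphism over the smooth part, with the
following properties.
\begin{enumerate}
\item The preimage $E = \pi^{-1}(X^{sing})$ is a simple normal
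crossing divisor, and $\pi^{-1}(Z)$ is a union of some of its
components $E_i$.
\item There is a divisor $D = \sum d_iE_i$ with all $d_i>0$ such that
$-D$ is $\pi$-ample.
\item Every vector field $\xi$ on $X$ which preserves $Z$ lifts to a
section $\wt{\xi}$ of the logarithmic tangent bundle
$\T_Y(-\log E)$.
\end{enumerate}
For the second property, note that $\pi$ is a composition of blow-ups
with centers over $X^{sing}$. Thus there is an effective
$\pi$-antiample divisor supported on $E$, and we can add $E$ to a
large multiple of it. The third property holds because the
construction commutes with local analytic isomorphisms, so that the
flow of $\xi$ lifts to $Y$; see \cite[Section 4]{GKK}.

We need log canonicity only through the extension theorem
\cite[Theorem 1.5]{GKKP}: a differential form on the smooth part of a
log canonical variety extends to a log resolution with at most
logarithmic poles along the exceptional divisor. Thus $\Omega$ is a
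section of $\Omega^2_Y(\log E)$. For every $f \in \calo(X)$ we have
\begin{equation}\label{ham}
\wt{H}_f \cntrct \Omega = \pi^*df \qquad\text{in }
\Omega^1_Y(\log E),
\end{equation}
since this is true on the complement of $E$.

By a {\em stratum} we mean an irreducible component of an
intersection of some of the divisors $E_i$. Fix a smooth point $z$ of
$Z$ such that $\Theta_z$ has the largest rank possible on $Z$, and
every stratum contained in $\pi^{-1}(Z)$ is smooth over a
neighborhood of $z$ in $Z$. By generic smoothness, a general point
will do. Let $F = \pi^{-1}(z)$, with the reduced scheme structure.

\begin{lemma}\label{inj}
Let $y \in F$ and $f \in \calo(X)$. The section $\pi^*df$ of the
bundle $\Omega^1_Y(\log E)$ vanishes at $y$ if and only if $df$
vanishes on $T_zZ$.
\end{lemma}

\begin{proof}
Let $y_1,\dots,y_l$ be local equations of the components of $E$ which
pass through $y$, and let $S$ be the stratum $y_1=\dots=y_l=0$. The
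kernel of the map $\Omega^1_Y|_y \to \Omega^1_Y(\log E)|_y$ is
spanned by $dy_1,\dots,dy_l$. Thus a regular form vanishes at $y$ as
a logarithmic form if and only if it vanishes on $T_yS$. One of the
components through $y$ lies in $\pi^{-1}(Z)$, hence so does $S$, and
$T_yS$ surjects onto $T_zZ$ by the choice of $z$.
\end{proof}

Since $F$ is reduced, the Lemma identifies $T^*_zZ \otimes \calo_F$
with a subbundle of $\Omega^1_Y(\log E)|_F$. Denote its annihilator
by
$$
\V \subset \T_Y(-\log E)|_F.
$$
This is a vector bundle of rank $m$ on $F$.

\begin{lemma}\label{nontriv}
The bundle $\V$ is not trivial.
\end{lemma}

\begin{proof}
Consider the Stein factorizations of the maps $E_i \to X$. Over a
suitable \'etale neighborhood of $z$, the finite parts of these
factorizations split into pieces with at most one point over $z$. We
pass to such a neighborhood, and remove the images of the components
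of $E$ which do not meet $F$. This changes neither $F$ nor $\V$, and
now each $F \cap E_i$ is non-empty and connected.

The residue along $E_i$ is a surjection
$\Omega^1_Y(\log E) \to \calo_{E_i}$ which annihilates regular
forms. Therefore it induces a surjection from $\V^*$ onto the
structure sheaf of the reduced scheme $F \cap E_i$. The residue of a
global section of $\V^*$ is a constant, because $F \cap E_i$ is
projective and connected. Suppose that $\V$ is trivial. Then we can
choose a section $\alpha \in H^0(F,\V^*)$ whose residues
$\rho_i \in \C$ are not all zero.

We claim that
\begin{equation}\label{res}
\sum_i \rho_i \deg \nu^*\calo_Y(E_i) = 0
\end{equation}
for every map $\nu:\Gamma \to F$ from a smooth connected projective
curve. For each $i$, choose a non-zero rational section $s_i$ of
$\nu^*\calo_Y(-E_i)$; if $\nu(\Gamma) \not\subset E_i$, take $s_i=1$.
A local equation $y_i$ of $E_i$ gives a local generator of this line
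bundle, so that $y_i/s_i$ is a non-zero rational function on
$\Gamma$. The pullback of regular forms extends to an
$\calo_\Gamma$-linear map from $\nu^*\Omega^1_Y(\log E)$ to rational
$1$-forms on $\Gamma$, by the rule
$$
dy_i/y_i \mapsto d\log(y_i/s_i).
$$
This is compatible with multiplying $y_i$ by a unit, so it is defined
globally. It annihilates $T^*_zZ$, since $\pi \circ \nu$ is constant.
Thus $\alpha$ gives a rational $1$-form on $\Gamma$. Its residue at a
point $P \in \Gamma$ is $\sum_i\rho_i\ord_P(y_i/s_i)$, and
\eqref{res} is the residue theorem.

The equations \eqref{res} have integer coefficients, so they also
have a non-zero integer solution. In other words, there is a divisor
$D' = \sum b_iE_i \neq 0$ which is numerically trivial on $F$, and we
may assume that some $b_i$ is positive. Let $t = b_j/d_j > 0$ be the
largest of the ratios $b_i/d_i$. Then $G = tD-D'$ is an effective
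$\Q$-divisor which does not contain $E_j$. Moreover, $-G$ is ample on
$F$, hence $\pi$-ample over a neighborhood of $z$. A general point of
$E_j$ lies over this neighborhood and outside of the support of $G$.
Since $\pi(E_j)$ has codimension at least $2$, there is a complete
curve through this point contracted by $\pi$. Its intersection number
with $G$ is both non-negative and negative, which is absurd.
\end{proof}

\subsection{Proofs.}

\begin{proof}[Proof of Theorem~\ref{bound}]
We may assume that $X$ is affine and use the notation above. Let
$c = \cork Z$, and let $K \subset T^*_zZ$ be the kernel of
$\Theta_z$. Choose functions $f_1,\dots,f_c$ on $X$ whose
differentials restrict to a basis of $K$, and let $f$ be a
non-trivial linear combination of them with constant coefficients.

For every function $g$ on $X$ we have $\{f,g\}(z)=0$, so that
$\wt{H}_f(\pi^*g)$ vanishes on $F$. This means that $\wt{H}_f|_F$ is
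a section of $\V$. By \eqref{ham} and Lemma~\ref{inj}, this section
has no zeros. Thus the sections $\wt{H}_{f_i}|_F$ span a trivial
subbundle of rank $c$ in $\V$, and Lemma~\ref{nontriv} gives $c<m$.
But $\rk\Theta_z = 2n-m-c$ is even. Therefore $c \leq m-2$.

Now let $Z$ be an irreducible component of $X_{2k}$, $k<n$. Then
$$
\dim Z \leq 2k + \cork Z \leq 2k + (2n - \dim Z) - 2,
$$
which gives $\dim Z \leq n+k-1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{sharp}]
The upper bound is Theorem~\ref{bound}. For the lower bound, note
that a product of lc symplectic varieties is lc symplectic, as one
sees on the product of their log resolutions. Write $n-k = 3j+i$ with
$0 \leq i \leq 2$, and take the product of $\A^{2k}$ with $j$ copies
of the sixfold of Theorem~\ref{examples}. If $i=1$, multiply it by
the quadratic cone $\A^2/\{\pm1\}$; if $i=2$, by the fourfold of
Theorem~\ref{examples}.
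\end{proof}

\section{Torus actions.}\label{tor}

We keep the notation of Subsection~\ref{fiber} and write $\m = \m_z$.
A vector field which vanishes at $z$ preserves $\m$; we call its
action on $\m/\m^2$ its {\em linear part}.

\begin{lemma}\label{nilp}
Assume that $H_f$ vanishes at $z$ and has nilpotent linear part. Then
$df$ vanishes on $T_zZ$.
\end{lemma}

\begin{proof}
Write $\xi = H_f$. Replacing $D$ with a multiple, we may assume that
$\LL = \calo_Y(-D)$ is $\pi$-very ample. The field $\wt{\xi}$
preserves $\LL \subset \calo_Y$, so $\xi$ preserves the ideal
$\ia = H^0(Y,\LL) \subset \calo(X)$. It acts nil\-po\-tent\-ly on
each quotient $\calo(X)/\m^N$, hence, by the Artin--Rees Lemma, on
$\ia/\m^2\ia$.

The fiber $F$ is a closed subset of the projective space of quotients
of $\ia/\m\ia$, and $\wt{\xi}$ acts on it as the linear vector field
induced by $\xi$. By the Borel fixed point theorem, $\wt{\xi}$
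preserves the ideal $\m_y$ of some point $y \in F$. Since $\LL$ is
very ample, the equivariant evaluation map
$$
\ia/\m^2\ia \to \LL/\m_y^2\LL
$$
is surjective. Therefore $\wt{\xi}$ is nilpotent both on the line
$\LL/\m_y\LL$ and on $\m_y\LL/\m_y^2\LL$, and it follows that it is
nilpotent on $\m_y/\m_y^2$.

In local coordinates at $y$ in which $E$ is given by
$y_1 \cdots y_l=0$, write
$$
\wt{\xi} = \sum_{i \leq l}a_iy_i\frac{\partial}{\partial y_i} +
\sum_{i > l}a_i\frac{\partial}{\partial y_i}.
$$
For $i>l$, we have $a_i(y)=0$ because $\wt{\xi}$ preserves $\m_y$.
For $i \leq l$, the number $a_i(y)$ is an eigenvalue on
$\m_y/\m_y^2$, so it is also zero. Thus $\wt{\xi}$ vanishes at $y$ as
a section of $\T_Y(-\log E)$. It remains to apply \eqref{ham} and
Lemma~\ref{inj}.
\end{proof}

\begin{remark}
If $\Omega$ has no poles on $Y$, then any zero $y \in F$ of the
ordinary vector field $\wt{\xi}$ is a zero of $\pi^*df$, and
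nilpotence is not needed. This recovers the finiteness theorem of
\cite{K}, and shows where it breaks down: a residue of $\Omega$ can
pair non-trivially with an eigenvalue of $\wt{\xi}$.
\end{remark}

To pass from vector fields to a torus, we take semisimple parts and
lift through the Artin quotients, as in \cite[Section 4]{K}.

\begin{proof}[Proof of Theorem~\ref{torus}]
We may assume that $Z \neq X$. Let $\g \subset \calo(X)$ be the space
of functions $f$ such that $H_f$ vanishes at $z$ and acts trivially
on $T^*_zZ$. This is a Lie algebra under the Poisson bracket, and
$f \mapsto df|_{T_zZ}$ is a linear map
$$
\kappa:\g \to K
$$
to the kernel $K$ of $\Theta_z$ on $T^*_zZ$. By the definition of
$\g$, the map $\kappa$ annihilates all brackets. It is also
surjective. Indeed, near $z$ the Poisson manifold $Z$ has constant
rank, so every element of $K$ is the differential of an analytic
function which is constant on the leaves. Any $f \in \calo(X)$ whose
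restriction to $Z$ has the same $2$-jet at $z$ as this function lies
in $\g$.

Let $\h \subset \mathfrak{gl}(\m/\m^2)$ be the Lie algebra of linear
parts of the fields $H_f$, $f \in \g$. By Lemma~\ref{nilp}, the map
$\kappa$ factors through $\h$ and annihilates every nilpotent
operator in $\h$. Let $\h_0 \subset \h$ be a Cartan subalgebra. Since
$\h = \h_0 + [\h,\h]$, it surjects onto $K$. Since $\h_0$ is a
nilpotent Lie algebra, $\m/\m^2$ splits into generalized weight
spaces, and taking the semisimple part is a linear map from $\h_0$
onto a space $\mathfrak{t}$ of commuting semisimple operators. The
kernel of this map consists of nilpotent operators, so that
$\dim\mathfrak{t} \geq c$.

For $N \geq 2$, put $A_N = \calo(X)/\m^N$. Let $G_N$ be the algebraic
group of automorphisms of $A_N$ which preserve the image of $I_Z$,
act trivially on $T^*_zZ$, and commute with the induced bracket
$A_N \times A_N \to \calo(X)/\m^{N-1}$. The images of the maps
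$G_M \to G_N$ stabilize for large $M$; denote the stable image by
$G'_N$. Then $G'_{N+1} \to G'_N$ is surjective with unipotent kernel.
The flow of $H_f$, $f \in \g$, lies in all the groups $G_N$.
Therefore the Lie algebra of $G'_2$ contains $\h$. Being algebraic,
it also contains $\mathfrak{t}$, so that $G'_2$ contains a torus of
dimension $c$. This torus lifts successively to all the groups
$G'_N$, and in the limit we obtain the required action.
\end{proof}

\section{Examples.}\label{exa}

In this Section we prove Theorem~\ref{examples}. Throughout, $C$ is
an elliptic curve with origin $o$ and a non-zero invariant $1$-form
$dz$.

\subsection{A construction.}

Fix $c \geq 1$. Let $z_0,\dots,z_c:C^{c+1} \to C$ be the projections,
and denote by $dz_i$ the corresponding pullbacks of $dz$. For
$w \in \Z^c$, put
$$
z_w = z_0 + \sum_{i=1}^c w_iz_i:C^{c+1} \to C, \qquad
P_w = z_w^{-1}(o).
$$
Each divisor $P_w$ is a section of the projection
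$(z_1,\dots,z_c):C^{c+1} \to C^c$.

Assume given a finite set $W \subset \Z^c$ and integers
$\alpha_w \leq \beta_w$, $w \in W$. For
$a=(a_0,b) \in \R \times \R^c$, put
$$
\ell_w(a) = a_0 + \langle b,w \rangle, \qquad
e_w(a) = \min\left(\alpha_w\ell_w(a),\beta_w\ell_w(a)\right),
$$
and let $\delta(a) = \sum_{w \in W}e_w(a)$. The functions $e_w$ and
$\delta$ are concave and piecewise linear.

\begin{prop}\label{constr}
Assume that
\begin{enumerate}
\item the cone $\sigma = \{a \mid \delta(a) \geq 0\}$ contains no
line, and $\delta$ takes a positive value;
\item $\sum_{w \in W}e_w(a)w = 0$ whenever $\delta(a)=0$.
\end{enumerate}
Then there exists an affine lc symplectic variety of dimension $2c+2$
with a $c$-dimensional subvariety consisting of zero-dimensional
leaves.
\end{prop}

\begin{proof}
Choose a dense affine open subset $B \subset C^c$ over which the
sections $P_w$, $w \in W$, are disjoint, and let $S = C \times B$.
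Let $x_0,\dots,x_c$ be the coordinates on the torus $T = \gm^{c+1}$.
Put
$$
R = \bigoplus_{a \in \Z^{c+1}}H^0\left(S,\calo_S(\Delta(a))\right)
x^a, \qquad \Delta(a) = \sum_{w \in W}e_w(a)P_w.
$$
By concavity, this is a subring in $\C(S \times T)$. It is the ring
of a polyhedral divisor in the sense of \cite{AH}. We will check that
$X = \Spec R$ has the required properties.

\smallskip

\noindent
{\em Step {\normalfont 1}: $R$ is finitely generated, with fraction
field $\C(S \times T)$.}

The divisor $\Delta(a)$ has degree $\delta(a)$ on the fibers of
$S \to B$. If $\delta(a)<0$, it has no sections, and if
$\delta(a)>0$, it is ample. If $\delta(a)=0$, then by the second
assumption its restriction to any fiber sums to $o$ in the group $C$.
Thus $\calo_S(\Delta(a))$ is trivial on the fibers, comes from the
affine variety $B$, and is globally generated. We conclude that $R$
is graded by $\sigma \cap \Z^{c+1}$, and $\Delta(a)$ is semiample for
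every $a$ in this monoid.

Subdivide $\sigma$ into finitely many rational polyhedral cones on
which all the functions $e_w$ are linear. The part of $R$ graded by
one of these cones is a quotient of the multisection ring of finitely
many semiample divisors on $S$. By Zariski's Lemma, such a ring is
finitely generated: it is the section ring of the semiample line
bundle $\calo(1)$ on the projectivization of the direct sum of the
corresponding line bundles. Hence $R$ is finitely generated.

If $\delta(a)>0$, then for any $a' \in \Z^{c+1}$ the divisors
$\Delta(Na)$ and $\Delta(Na+a')$ are very ample for large $N$.
Therefore the fraction field of $R$ contains $\C(S)$ and all the
monomials $x^{a'}$.

\smallskip

\noindent
{\em Step {\normalfont 2}: prime divisors in $X$.}

Let $S^o = S \setminus \bigcup_w P_w$. Choose a rational function
$\tau$ on $C$ with a simple zero at $o$, and put
$\tau_w = \tau \circ z_w$. For $w \in W$ and
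$\gamma \in \{\alpha_w,\beta_w\}$, consider the birational change of
coordinates
\begin{equation}\label{change}
x_0 = \tau_w^{\gamma}x_0', \qquad x_i = \tau_w^{\gamma w_i}x_i',
\quad 1 \leq i \leq c,
\end{equation}
on $S \times T$. Let $v_{w,\gamma}$ be the order of vanishing along
$P_w \times T$ in the new coordinates. Explicitly,
$$
v_{w,\gamma}\Big(\sum_a f_ax^a\Big) =
\min_a\left(\ord_{P_w}f_a + \gamma\ell_w(a)\right).
$$
Thus $R$ consists of the regular functions on $S^o \times T$ on which
all the valuations $v_{w,\gamma}$ are non-negative. In particular,
$R$ is normal. Any family of discrete valuations which defines a
Krull domain contains the valuations of all its height one primes
\cite[Theorem 12.3]{M}. Therefore the local ring of $X$ at a prime
divisor is either the local ring of a divisor in $S^o \times T$, or
the local ring of $P_w \times T$ in one of the coordinate systems
\eqref{change}.

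\smallskip

\noindent
{\em Step {\normalfont 3}: the symplectic form.}

Consider the symplectic form
$$
\Omega = \sum_{i=0}^c\frac{dx_i}{x_i} \wedge dz_i
$$
on $S \times T$. It has the same expression in the coordinates
\eqref{change}, since the difference is
$\gamma\, z_w^*(d\log\tau \wedge dz) = 0$. By Step 2, it is regular
and non-degenerate at the generic point of every prime divisor in
$X$. The form $\Omega^{c+1}$ has simple poles along the toric
boundary in $C^{c+1} \times (\PP^1)^{c+1}$, so that $X$ is lc
symplectic by Lemma~\ref{crit}. Finally, $\Omega$ is $T$-invariant,
and the functions in $R_0 = \calo(B)$ Poisson-commute. By
Lemma~\ref{graded}, every point of $B \subset X$ is a leaf.
\end{proof}

\begin{lemma}\label{data}
The assumptions of Proposition~\ref{constr} can be satisfied for
$c=1$ and for $c=2$.
\end{lemma}

\begin{proof}
For $c=1$, take $W=\{0,\pm1\}$, $\alpha_0=\beta_0=6$,
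$\alpha_{\pm1}=-1$, $\beta_{\pm1}=3$. Then $\delta(a)<0$ for $a_0<0$,
while for $a_0 \geq 0$ we have
$$
\delta(a) = 4a_0 - 4\max(0,|b|-a_0).
$$
The cone $\sigma$ is given by $|b| \leq 2a_0$, the function $\delta$
vanishes exactly on its boundary, and there $e_1=e_{-1}=-3a_0$.

For $c=2$, choose vectors $u_1,u_2,u_3$ which span $\Z^2$ and sum to
zero. Take $W = \{0,\pm u_1,\pm u_2,\pm u_3\}$, with
$\alpha_0=\beta_0=12$, and $\alpha_w=-1$, $\beta_w=5$ for $w \neq 0$.
Thus $e_w = -\ell_w + 6\min(0,\ell_w)$ for $w \neq 0$. Put
$b_i = \langle b,u_i \rangle$, so that $b_1+b_2+b_3=0$. Again
$\delta(a)<0$ for $a_0<0$, while for $a_0 \geq 0$ we have
$$
\delta(a) = 6a_0 - 6\sum_{i=1}^3\max(0,|b_i|-a_0).
$$
On $\sigma$ we have $|b_i| \leq 2a_0$, and $\delta(1,0)=6$. This
gives the first assumption.

To check the second, we may assume that $a_0=1$. Permuting the
vectors $u_i$ and changing all their signs if necessary, we may also
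assume that $b_1 \geq 0 \geq b_2 \geq b_3$. If $b_2<-1$, then $b_1>2$
and $\delta<0$. If $b_3>-1$, then $b_1<2$ and $\delta>0$. Thus
$\delta=0$ implies $b_2 \geq -1 \geq b_3$, so that $b_1 \geq 1$ and
$b_1-b_3=3$. The only functions $\ell_w$ which can then be negative
are $\ell_{-u_1}=1-b_1$ and $\ell_{u_3}=1+b_3$. Therefore
$$
\sum_{w}e_w(a)w = (4b_1-6)u_1 - 2b_2u_2 + (4b_3+6)u_3.
$$
Since $b_3=b_1-3$ and $b_2=3-2b_1$, the three coefficients are equal,
and the sum vanishes.
\end{proof}

\subsection{A complete intersection.}

The first claim of Theorem~\ref{examples} is now proved. The
following Proposition proves the second.

\begin{prop}\label{explicit}
The scheme $X \subset \A^7$ defined by \eqref{ci} is a normal
four-dimensional variety. It has an lc symplectic Poisson structure
for which every point of the curve $Z = \{x=y=s=u=v=0\}$ is a leaf.
\end{prop}

\begin{proof}
Let $C$ be the projective closure of the curve
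$C^o = \{q^2=p^3+1\}$, with origin $o$ at infinity, and let
$dz = dp/2q$. In terms of the local parameter $\tau=-p/q$ at $o$, the
leading terms of $p$, $q$ and $dz$ are $\tau^{-2}$, $-\tau^{-3}$ and
$d\tau$.

\smallskip

\noindent
{\em Step {\normalfont 1}: $X$ is a normal variety.}

On the open subset $X^o = \{xy \neq 0\}$, put
$$
\lambda = \frac{s}{xy}, \qquad U_1 = \frac{u}{x^2y}, \qquad
U_2 = \frac{v}{xy^2}.
$$
The last two equations in \eqref{ci} become $U_1+U_2=\lambda^2-3p$
and $U_1U_2 = 3p^2-2q\lambda$. Together, they express the identity
$$
(p+U)^3+1-(q+\lambda U)^2 = U(U-U_1)(U-U_2)
$$
of polynomials in $U$. In other words, the line of slope $\lambda$
through the point $z_0=(p,q)$ cuts out the divisor $z_0+z_1+z_2$ on
$C$, where $z_i = (p+U_i,q+\lambda U_i)$ for $i=1,2$. Therefore
$$
X^o \cong \gm^2 \times \{(z_0,z_1,z_2) \in (C^o)^3 \mid
z_0+z_1+z_2=o\},
$$
and $(x,y,z_1,z_2)$ identifies $X^o$ with an open subset in
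$\gm^2 \times C^2$.

The complement of $X^o$ has four irreducible components, all of
dimension $3$. They are
$$
D_1 = \{x=v=0,\ yu=s^2\}, \qquad D_2 = \{y=v=s=0\},
$$
and their images under the involution $\iota$ which exchanges $(x,u)$
with $(y,v)$. Every component of $X$ has dimension at least $4$, so
$X$ is an irreducible complete intersection. Along $D_1$ and $D_2$,
the differentials of the last two equations in \eqref{ci} are
$d(yu+xv-s^2)$ and $u\,dv$, and they are independent where
$u \neq 0$. Thus $X$ is smooth in codimension one, and it is normal
by Serre's criterion.

\smallskip

\noindent
{\em Step {\normalfont 2}: coordinates along $D_1$ and $D_2$.}

At the generic point of $D_1$, the function $x$ is a local parameter,
and $y$, $s$, $u$ are units. At the generic point of $D_2$, the
function $s$ is a local parameter, $y$ vanishes to order two, and
$x$, $u$ are units. In both cases $U_1$ has a double pole. Therefore
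$z_1=o$ on these divisors, and $\tau_1 = \tau(z_1)$ vanishes to order
one. Moreover, $\lambda + 1/\tau_1$ is regular, and $z_2=-z_0$ is a
general point of $C$. On $D_1$ we have $x/\tau_1 = -s/y$, while on
$D_2$ we have $y/\tau_1^2 = u/x^2$. It follows that the birational
maps
\begin{equation}\label{charts}
(x/\tau_1,\,y,\,z_1,\,z_2), \qquad (x,\,y/\tau_1^2,\,z_1,\,z_2)
\end{equation}
from $X$ to $\gm^2 \times C^2$ send $D_1$, respectively $D_2$,
dominantly to the divisor $z_1=o$. Hence they are isomorphisms at the
generic points of $D_1$, respectively $D_2$.

\smallskip

\noindent
{\em Step {\normalfont 3}: the symplectic form.}

On $X^o$, put
$$
\Omega = \frac{dx}{x} \wedge (dz_1-2dz_2) +
\frac{dy}{y} \wedge (2dz_1-dz_2) - 2\lambda\,dz_1 \wedge dz_2.
$$
Since $\lambda$ is a function of $z_1$ and $z_2$, this form is
closed. We have $\iota^*\Omega = -\Omega$ and
\begin{equation}\label{vol}
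\Omega^2 = -6\,\frac{dx}{x} \wedge \frac{dy}{y} \wedge dz_1 \wedge
dz_2.
\end{equation}
By Step 2, the polar parts of $\Omega$ along $D_1$ and along $D_2$
are, respectively,
$$
\frac{d\tau_1}{\tau_1} \wedge (-2dz_2) +
2\frac{d\tau_1}{\tau_1} \wedge dz_2
\qquad\text{and}\qquad
2\frac{d\tau_1}{\tau_1} \wedge (-dz_2) +
2\frac{d\tau_1}{\tau_1} \wedge dz_2.
$$
Both vanish. The form \eqref{vol} has the same expression in either
of the coordinate systems \eqref{charts}, so it is non-zero at the
generic points of $D_1$ and $D_2$. Applying $\iota$, we see that
$\Omega$ is regular and non-degenerate at the generic point of every
prime divisor in $X$. On $(\PP^1)^2 \times C^2$, the form \eqref{vol}
has simple poles along the toric boundary. By Lemma~\ref{crit}, $X$
is lc symplectic.

Finally, the equations \eqref{ci} are homogeneous for the bigrading
in which $p$, $q$ have degree $0$, and $x$, $y$, $s$, $u$, $v$ have
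degrees $(1,0)$, $(0,1)$, $(1,1)$, $(2,1)$, $(1,2)$. The form
$\Omega$ is invariant under the corresponding torus. The functions of
degree $0$ are the functions on the curve $C^o$, so they
Poisson-commute. Lemma~\ref{graded} finishes the proof.
\end{proof}

\begin{remark}
Over $x \neq 0$, the variety $X$ is a family of cones over smooth
plane cubics, with vertices along the smooth surface
$\{y=s=u=v=0\} \cong \A^1 \times C^o$. This surface is therefore a
Poisson subvariety. It has corank $0$ by Theorem~\ref{bound}, but its
bracket vanishes along $Z$. For canonical singularities, the
normalization of the closure of a leaf is always a symplectic variety
\cite{K}. We see that for log canonical singularities, the closure of
a leaf can be smooth without being symplectic.
\end{remark}

\end{document}
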